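\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\overline{\mathbb F}}
\newcommand{\D}{\mathbb D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rb}{\bar\rho}

\title[Morava $E$-homology of odd spheres from the circle]
{Morava $E$-homology of Bousfield-Kuhn functors\\ on odd-dimensional spheres, from the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, at every prime, of Zhu's presentations for the completed $E$-homology of the height $2$ Bousfield-Kuhn functor on odd-dimensional spheres. The circle has no $v_2$-periodic homotopy, and the double suspension acts on Goodwillie layers through Euler classes. These two facts determine the Goodwillie differentials for all odd spheres. The proof uses no power operations, Andr\'e-Quillen cohomology or modular curves.
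\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Serre, the rational homotopy groups of an odd-dimensional sphere are stable. Arone and Mahowald extended this to higher chromatic levels: in $v_n$-periodic homotopy, the Goodwillie tower builds such a sphere out of $n+1$ stable pieces \cite{AM}. Equivalently, the Bousfield-Kuhn functor $\Phi_n$ takes the sphere to a spectrum with a finite tower. Arone and Dwyer identified the layers of this tower with summands of Thom spectra \cite{AD}. To calculate with it, one must also know how the layers are attached.

Behrens and Rezk approached that problem by comparing $\Phi_n$ with topological Andr\'e-Quillen cohomology, which brings in the power operations of Morava $E$-theory \cite{BR}. Combining their theorem with computations of these operations \cite{Rezk, Zhu19}, Zhu found the completed $E$-homology of $\Phi_2S^{2m+1}$ for all $m$ \cite{Zhu16}.

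\subsection{Main results}

We show that Zhu's theorem can be read off from the layers alone, because the attaching maps have no freedom.

Fix a prime $p$ and write $W$ for the Witt vectors of $\cF_p$. Let $E$ be Morava $E$-theory of height $2$ over $\cF_p$, let $\mm$ be the maximal ideal of $E_0$, and put $E^\wedge_*Y=\pi_*L_{K(2)}(E\wedge Y)$. Let $A$ be the quotient of $E^0B\Sigma_p$ by the transfers from the subgroups $\Sigma_i\times\Sigma_{p-i}$, $0<i<p$. Consider the polynomial
\[
 w(a,b)=\sum_{i=0}^{p+1}w_ib^i=(b-p)\big(b+(-1)^p\big)^p-\big(a-p^2+(-1)^p\big)b .
\]
The binomial theorem gives $w_i=(-1)^{p(p-i+1)}\big[\binom p{i-1}+(-1)^{p+1}p\binom pi\big]$ for $2\le i\le p$, and
\begin{equation}\label{shape}
 w_{p+1}=1,\qquad w_2,\dots,w_p\in pW,\qquad w_1=-a,\qquad w_0=(-1)^{p+1}p .
\end{equation}
Call $a\in E_0$ \emph{adapted} if $E_0=W[[a]]$ and $A\cong E_0[b]/\big(w(a,b)\big)$ as $E_0$-algebras. The parameter used in \cite{Zhu16} is chosen to have this property. We treat all adapted parameters at once and prove their existence as well.

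\begin{thm}[{cf.~\cite[Theorem 1.2]{Zhu16}}]\label{main}
Adapted parameters exist. Let $a$ be any one of them, and write $M_m=E^\wedge_1(\Phi_2S^{2m+1})$ for $m\ge0$.
\begin{enumerate}[(i)]
\item We have $M_0=0$ and $M_1\cong(E_0/p)^{\oplus p-1}$. For $m\ge2$, the $E_0$-module $M_m$ is a quotient of $(E_0/p^m)^{\oplus p-1}\oplus E_0/p^{m-1}$.
\item For $m\ge2$,
\[
 M_m\cong\frac{\bigoplus_{i=1}^{p-1}(E_0/p^m)\,x_i\ \oplus\ (E_0/p^{m-1})\,x_p}
 {\big(r_j:\ \max(1,m-p-1)\le j\le m-1\big)},
\]
where $r_j=w_0^{m-1-j}\sum_{i=1}^pd_{i,j+1}\,x_i$ and
\[
 d_{i,\tau}=\sum_{n=0}^{\tau-1}(-1)^{\tau-n}w_0^n
 \sum_{\substack{m_1+\dots+m_{\tau-n}=\tau+i\\ 1\le m_s\le p+1,\ \ m_{\tau-n}\ge i+1}}
 w_{m_1}\cdots w_{m_{\tau-n}} .
\]
One of the terms of $r_j$ is $(-1)^{j+1}w_0^{m-1-j}w_1^j\,x_p$.
\item For all $m\ge0$, $E^\wedge_0(\Phi_2S^{2m+1})=0$.
\end{enumerate}
\end{thm}

The proof is summarized by one diagram, in which $b'=w_0/b\in A$.
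\begin{equation}\label{ladder}
\vcenter{\xymatrix@C=3.2em{
 E_0\ar[r]^-{1}\ar[d]_{1} & A\ar[r]^-{1}\ar[d]^{b^m} & A/E_0\ar[d]^{w_0^m}\\
 E_0\ar[r]^-{b^m} & A\ar[r]^-{b'^m} & A/E_0
}}
\end{equation}
The rows are the $E$-homology of the three Goodwillie layers for $S^1$ and for $S^{2m+1}$. The top row is short exact because $\Phi_2S^1\simeq *$. The vertical maps come from suspension and are Euler classes. As the modules are torsion-free, commutativity forces the bottom row.

\begin{ex}\label{trinomial}
Our argument uses only \eqref{shape}, and the sign of $w_0$ plays no role in it. So Theorem \ref{main} remains true with $w$ replaced by the trinomial $b^{p+1}-ab+p$, for parameters $a$ adapted to that polynomial. This shortens the relations, a possibility raised in \cite[Remark 2.3]{Zhu16}. For instance, at every prime $M_2$ is then generated by $x_1,\dots,x_p$ subject to $p^2x_i=0$, $px_p=0$ and $ax_p+px_{p-1}=0$.
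\end{ex}

\subsection{A comparison to earlier proofs}

The bottom row of \eqref{ladder} is Rezk's Koszul complex \cite[\S\S2.13 and 9.18]{Rezk}. The proof in \cite{Zhu16} reaches it through the comparison theorem \cite[Theorem 8.1]{BR}, the Koszul property of the algebra of power operations, two spectral sequences from \cite{Rezk}, and dual isogenies of elliptic curves. Alternatively, \cite[Theorem 9.1]{BR} deduces from the comparison theorem that the Goodwillie differentials are the Koszul differentials. Here Lemmas \ref{circle} and \ref{euler} take the place of all this. The polynomial $w$ comes from a study of modular curves \cite[Theorem 1.2]{Zhu19}, and we obtain the required presentation of $A$ from Hensel's lemma instead. What we quote about Goodwillie towers is Theorem \ref{layers}. It is also an input to \cite{BR}, and it contains no information about attaching maps.

The closest earlier work is Wang's. Using the Behrens-Rezk comparison map, he computed the James-Hopf map for the circle in $E$-cohomology as $1/p$ times a trace \cite[Theorem 1.1]{Wang14}. He then treated $m=1$ by means of the Goodwillie tower \cite[Sections 5.3--5.4]{Wang15}. To our recollection he does so by comparing $S^3$ with $S^1$, and we claim no credit for that idea. Our point is that no attaching map has to be computed, and that the comparison settles every $m$. The functions in the proof of Lemma \ref{euler} are characters in the sense of \cite{HKR}. Section \ref{sec:compute} is a condensed form of Zhu's calculation \cite[Section 3]{Zhu16}, together with a proof of his formula for $d_{i,\tau}$.

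\section{The Morava $E$-theory of $B\Sigma_p$}\label{sec:ring}

Write $E_0=W[[u_1]]$ and take the usual $p$-typical coordinate $x\in E^0\mathbb{CP}^\infty$, with
\[
 [p](x)=px+_Fu_1x^p+_Fx^{p^2}.
\]
Modulo $\mm$, the formal group law $F$ is the Honda law. We place all Thom and Euler classes in degree $0$ by means of $x$.

For $\zeta\in\mu_{p-1}\subset\mathbb Z_p$ we have $[\zeta](x)=\zeta x$, so $[p](x)/x$ is a power series in $z=x^{p-1}$. By Weierstrass preparation it is a unit times a monic polynomial $f(z)$ of degree $p+1$. Modulo $p$, the series $[p](x)$ is a series in $x^p$ with leading term $u_1x^p$, so $[p](x)/x$ is $z$ times a series in $z^p$ with constant term $u_1$. Hence
\begin{equation}\label{f}
 f(z)\equiv z(z^p-v)\bmod p,\qquad f(0)\in pE_0^\times,
\end{equation}
for some $v$ with $E_0=W[[v]]$.

The ring $E^0B\Sigma_p$ consists of the $\F_p^\times$-invariants of $E^0B\mathbb Z/p=E_0[[x]]/[p](x)$, and the transfers generate the same ideal as $[p](x)/x$ (see \cite{HKR, Str}). Thus
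\[
 E^0B\Sigma_p=E_0[z]/\big(zf(z)\big),\qquad A=E_0[z]/\big(f(z)\big).
\]
The ideal $J=\widetilde E^0B\Sigma_p$ is a free $A$-module on the generator $z$.

\subsection{The modular equation}

\begin{prop}\label{modular}
Adapted parameters exist. If $a$ is adapted and $A=E_0[b]/\big(w(a,b)\big)$, then $b$ is a unit multiple of $z$.
\end{prop}

\begin{proof}
For indeterminates $t=(t_0,\dots,t_p)$, put $b(t)=\sum_jt_jz^{j+1}\in A[t]$. Let $\sum_{i=0}^{p+1}e_i(t)T^i$ be the characteristic polynomial of multiplication by $b(t)$ over $E_0[t]$. Modulo $p$, the roots of $f$ are $0$ and $v^{1/p}$, the latter $p$ times. Therefore
\begin{equation}\label{charpoly}
 \sum_ie_i(t)T^i\equiv T\Big(T^p-\sum_jt_j^pv^{j+1}\Big)\bmod p .
\end{equation}
So the equations
\begin{equation}\label{system}
 \big(e_i(t)-w_i\big)/p=0,\qquad i=0,2,3,\dots,p,
\end{equation}
have coefficients in $E_0$. We solve them by Hensel's lemma.

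First work modulo $v$. Both $f$ and $w(0,T)$ are then Eisenstein polynomials of degree $p+1$ over $W$, and so define totally ramified extensions of $W$. Each extension is isomorphic to $W[p^{1/(p+1)}]$, since its units are $(p+1)$-st powers. Hence $w(0,T)$ has a root $\beta$ in the discrete valuation ring $A/v$, and $\beta$ is a uniformizer. Write $\beta=b(t^*)$ with $t^*\in W^{p+1}$. Then $t_0^*$ is a unit and $t^*$ solves \eqref{system} modulo $v$.

Differentiate the Cayley-Hamilton identity $\sum_ie_i(t)b(t)^i=0$ with respect to $t_j$ and evaluate at $t^*$. In $A/v$ this gives
\[
 \sum_{i=0}^p\frac{\partial e_i}{\partial t_j}(t^*)\,\beta^i
 =-z\,\frac{\partial w}{\partial T}(0,\beta)\cdot z^j,\qquad 0\le j\le p .
\]
By \eqref{shape}, $\frac{\partial w}{\partial T}(0,\beta)\equiv\beta^p\bmod p$, so the factor in front of $z^j$ is $p$ times a unit. Both $\{\beta^i\}$ and $\{z^j\}$ are $W$-bases of $A/v$. Thus the square matrix $\big(\frac{\partial e_i}{\partial t_j}(t^*)\big)$ is $p$ times an invertible matrix over $W$, and the Jacobian of \eqref{system} has full rank modulo $\mm$. Hensel's lemma now gives a solution $t\in E_0^{p+1}$ with $t_0$ a unit.

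Put $b=b(t)$ and $a=-e_1(t)$, so that $w(a,b)=0$. By \eqref{charpoly}, $a\equiv t_0^pv\bmod(p,v^2)$, whence $E_0=W[[a]]$. The elements $1,b,\dots,b^p$ form a basis of $A/\mm A=\cF_p[z]/z^{p+1}$, and hence of $A$. So $a$ is adapted.

For the second claim, the $E_0$-algebra map $A\to A/b=E_0/p=\cF_p[[v]]$ sends $z$ to a root of $z(z^p-v)$, and the only root in this ring is $0$. So the map is also the projection to $A/z=E_0/p$. Thus $b$ and $z$ generate the same ideal of the local ring $A$.
\end{proof}

From now on we fix an adapted $a$ and a corresponding $b$, and put
\begin{equation}\label{b'}
 b'=-(w_1+w_2b+\dots+w_{p+1}b^p),\qquad\text{so that}\qquad bb'=w_0 .
\end{equation}

\section{Goodwillie complexes for odd-dimensional spheres}\label{sec:tower}

We work $p$-locally. Let $V_k=\F_p^k$, and let $\rb$ be its reduced real regular representation, which extends to $V_k\rtimes\GL_k(\F_p)$. The Steinberg idempotent $\varepsilon\in\mathbb Z_{(p)}[\GL_k(\F_p)]$ has rank $p^{k(k-1)/2}$ on the regular representation. It splits off a summand
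\[
 L(k)_q=\varepsilon\,\Sigma^\infty BV_k^{\,q\rb}
\]
of the Thom spectrum, and zero sections give maps $L(k)_q\to L(k)_{q+1}$. We have $L(0)_q=S^0$, and $L(1)_0\to L(1)_1$ is the projection $\Sigma^\infty_+B\Sigma_p\to\Sigma^\infty B\Sigma_p$.

Write $\{P_n\}$ for the Goodwillie tower of the identity functor on pointed spaces. Its layers are $\Omega^\infty\D_n$, with $\D_n(X)=(\partial_n\wedge X^{\wedge n})_{h\Sigma_n}$.

\begin{thm}[Arone-Mahowald, Arone-Dwyer, Mitchell-Priddy]\label{layers}
Let $q\ge1$ be odd.
\begin{enumerate}[(a)]
\item The spectrum $\D_n(S^q)$ is contractible unless $n$ is a power of $p$, and $\Phi_2S^q\to\Phi_2P_{p^2}(S^q)$ is an equivalence.
\item There is an equivalence $\D_{p^k}(S^q)\simeq\Sigma^{q-k}L(k)_q$.
\item The spectrum $L(k)_1$ is a retract of $\Sigma^\infty_+BV_k$.
\end{enumerate}
\end{thm}

Part (a) is from \cite{AM}; see also \cite[Theorem 3.6]{AC} and \cite[Section 7.4]{Kuhn07}. Part (b) is \cite[Theorem 1.9 and Corollary 9.6]{AD}; see also \cite[Section 1.2]{Nervo}. Part (c) is the splitting of \cite{MP}, given the identification in \cite{AD} of $\Sigma^kL(k)_1$ with a quotient of symmetric powers of the sphere spectrum.

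The functor $\Phi_2$ preserves fiber sequences, and $L_{K(2)}\Phi_2\Omega^\infty\simeq L_{K(2)}$ \cite{Kuhn08}. Hence $L_{K(2)}\Phi_2S^{2m+1}$ has a tower with the three layers
\[
 L_{K(2)}\Sigma^{2m+1-k}L(k)_{2m+1},\qquad k=0,1,2.
\]

These towers are related by suspension. Since $P_n(\Omega^2\Sigma^2)\simeq\Omega^2P_n\Sigma^2$, the transformation $X\to\Omega^2\Sigma^2X$ induces a map of towers, given on $\D_n$ by the diagonal $S^2\to(S^2)^{\wedge n}$. The equivalence (b) is induced by the inclusion of the Tits building in the partition complex, and is natural in the $\Sigma_{p^k}$-sphere $(S^q)^{\wedge p^k}$. So $S^1\to\Omega^{2m}S^{2m+1}$ induces the zero sections $L(k)_1\to L(k)_{2m+1}$ on layers.

Now $2\rb=\rb\otimes\mathbb C$ is a complex representation of $V_k\rtimes\GL_k(\F_p)$. Its Thom class and its Euler class $c_k\in E^0BV_k$ are therefore $\GL_k(\F_p)$-invariant, and multiplication by them commutes with $\varepsilon$. We obtain Thom isomorphisms
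\begin{equation}\label{thom}
 E^\wedge_*L(k)_{2m+1}\cong E^\wedge_*L(k)_1,
\end{equation}
under which the zero section becomes multiplication by $c_k^m$. Note that $c_0=1$ and $c_1=\prod_{\zeta\in\mu_{p-1}}\zeta x=\pm z$.

The $E$-module $L_{K(2)}(E\wedge\Sigma^\infty_+BV_k)$ is a finite sum of copies of $E$ \cite[Proposition 8.4]{HS}. By (c), the groups \eqref{thom} thus vanish in odd degrees, and in degree $0$ they are finite free $E_0$-modules dual to $E^0L(k)_1$. The attaching maps of the tower define a cochain complex
\[
 C_m:\qquad E^\wedge_0L(0)_{2m+1}\xrightarrow{\ d^0\ }E^\wedge_0L(1)_{2m+1}
 \xrightarrow{\ d^1\ }E^\wedge_0L(2)_{2m+1},
\]
which we call the \emph{Goodwillie complex}, and suspension gives a chain map $C_0\to C_m$. Up to periodicity, $C_m$ is the first page of the $E^\wedge_*$-spectral sequence of the tower. The only possible further differential, from $k=0$ to $k=2$, vanishes by parity. Consequently $E^\wedge_0(\Phi_2S^{2m+1})\cong H^1C_m$, and there is an exact sequence
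\begin{equation}\label{ss}
 0\to H^2C_m\to E^\wedge_1(\Phi_2S^{2m+1})\to H^0C_m\to0 .
\end{equation}

\subsection{The case of $m=0$}

The middle term $C_0^1=\Hom_{E_0}(J,E_0)$ is a module over $A$.

\begin{lem}\label{circle}
The complex $C_0$ is isomorphic to the short exact sequence $E_0\to A\to A/E_0$, by an isomorphism that is $A$-linear on the middle term.
\end{lem}

\begin{proof}
As $\Omega^2S^1$ is contractible, so is $\Phi_2S^1$. Hence $C_0$ is short exact. It remains to show that $\theta=d^0(1)\colon J\to E_0$ is a free generator of $C_0^1$ over $A$. The sequence splits because $C_0^2$ is free, so $\theta$ is nonzero modulo $\mm$.

Let $\zeta$ generate $\F_{p^2}^\times$. The automorphism $x\mapsto\zeta x$ of the Honda law gives a multiplicative stable operation $\psi$ on $E$-cohomology, which is the identity on $E_0/\mm$ and satisfies $\psi x\equiv\zeta x\bmod\mm$. The functional $\theta$ is induced by a map of spectra $S^0\to L_{K(2)}\Sigma^\infty B\Sigma_p$, and so commutes with $\psi$. Thus
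\[
 \theta(z^i)\equiv\psi\theta(z^i)=\theta(\psi z^i)\equiv\zeta^{i(p-1)}\theta(z^i)\bmod\mm,
\]
which shows that $\theta(z^i)\in\mm$ for $1\le i\le p$. The same holds for $i>p+1$, since then $z^i\in\mm J$. So $\theta(z^{p+1})$ must be a unit. The matrix $\big(\theta(z^{i+j+1})\big)_{0\le i,j\le p}$ is therefore antidiagonal and invertible modulo $\mm$. It is the matrix of the map $A\to\Hom_{E_0}(J,E_0)$, $y\mapsto y\theta$.
\end{proof}

\subsection{The case of $m>0$}

\begin{lem}\label{euler}
The class $c_2$ acts on $C_0^2$ as multiplication by an element of $pE_0^\times$.
\end{lem}

\begin{proof}
We prove the dual statement for $N=E^0L(2)_1$, which is free of rank $p$ by Lemma \ref{circle}. Write $V=V_2$, and let $K$ be an algebraic closure of the fraction field of $E_0$. The roots of $xf(x^{p-1})$ in $K$ are the $p$-torsion points of the formal group. They are distinct and form a group $\Lambda\cong\F_p^2$. Since
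\[
 E^0BV=E_0[[x,y]]/\big([p](x),[p](y)\big),
\]
the ring $K\otimes E^0BV$ is that of all $K$-valued functions on $\Hom(V^*,\Lambda)$, and $c_2$ is the function $\phi\mapsto\prod_{\chi\ne0}\phi(\chi)$. Its value is $0$ unless $\phi$ is an isomorphism, in which case it is $\pi=\prod_{\lambda\ne0}\lambda=\pm f(0)\in pE_0^\times$. It follows that $c_2(c_2-\pi)=0$, and that $K\otimes E^0BV[1/c_2]$ is the regular representation of $\GL_2(\F_p)$.

Consider the equivariant $E^0BV$-module maps given by zero sections,
\[
 \widetilde E^0BV^{3\rb}\to\widetilde E^0BV^{2\rb}\to\widetilde E^0BV^{\rb}\to E^0BV .
\]
The composite of two consecutive maps is a Thom isomorphism followed by multiplication by $c_2$. So all three maps become isomorphisms once $c_2$ is inverted. Applying $\varepsilon$, we find that $K\otimes N[1/c_2]$ has dimension $p$. This is also the dimension of $K\otimes N$, so $c_2$ is injective on $N$. Now $c_2(c_2-\pi)=0$ gives $c_2=\pi$ on $N$.
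\end{proof}

\begin{prop}\label{complex}
For every $m\ge0$, the complex $C_m$ is isomorphic to
\[
 E_0\xrightarrow{\ b^m\ }A\xrightarrow{\ b'^m\ }A/E_0 .
\]
\end{prop}

\begin{proof}
Use \eqref{thom} and Lemma \ref{circle} to identify the terms of $C_m$ with $E_0$, $A$ and $A/E_0$. The chain map $C_0\to C_m$ then has components $c_0^m$, $c_1^m$, $c_2^m$. By Proposition \ref{modular} and Lemma \ref{euler}, we may rescale the identifications by units to make these $1$, $b^m$, $w_0^m$, as in \eqref{ladder}. The left square gives $d^0(1)=b^m$. For $y\in A$, the right square applied to $b'^my$ gives
\[
 w_0^m\,d^1(y)=d^1(b^m\cdot b'^my)=w_0^m\,b'^my\qquad\text{in }A/E_0 .
\]
We can cancel $w_0^m$ because $A/E_0$ is free over $E_0$.
\end{proof}

\section{Computing with Goodwillie complexes}\label{sec:compute}

Throughout, we use the $E_0$-basis $1,b,\dots,b^p$ of $A$.

\begin{prop}\label{low}
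For every $m\ge0$, we have $H^0C_m=H^1C_m=0$.
\end{prop}

\begin{proof}
The relation $b^{p+1}\equiv ab\bmod p$ shows that $b^m\equiv a^sb^i\bmod p$ for some $s\ge0$ and $0\le i\le p$. So one coordinate of $b^m$ is not divisible by the prime element $p$ of $E_0$. In particular, $d^0$ is injective. If $b'^my=e\in E_0$, then $w_0^my=eb^m$, and that coordinate shows that $w_0^m$ divides $e$. Hence $y=d^0(e/w_0^m)$.
\end{proof}

\subsection{The second cohomology}

\begin{lem}\label{powers}
For every $\tau\ge1$, we have $b'^\tau=\sum_{i=0}^pd_{i,\tau}b^i$.
\end{lem}

\begin{proof}
By \eqref{b'}, the coordinates of the powers of $b'$ are determined by
\[
 d_{i,1}=-w_{i+1},\qquad d_{i,\tau+1}=w_0\,d_{i+1,\tau}-w_{i+1}\,d_{0,\tau},\qquad d_{p+1,\tau}=0 .
\]
The sums in Theorem \ref{main} plainly satisfy the first and last equations. In the sum for $d_{i,\tau+1}$, the terms whose last index $m_s$ is at least $i+2$ add up to $w_0d_{i+1,\tau}$. Those whose last index equals $i+1$ add up to $-w_{i+1}d_{0,\tau}$.
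\end{proof}

\begin{prop}\label{top}
For $m\ge1$, the module $H^2C_m$ is generated by $x_1,\dots,x_p$, with defining relations
\[
 p^mx_i\quad(1\le i<p),\qquad p^{m-1}x_p,\qquad r_j\quad\big(\max(1,m-p-1)\le j\le m-1\big).
\]
\end{prop}

\begin{proof}
The module $A/E_0$ is free on the classes $x_i$ of $b^i$, $1\le i\le p$. Let $R\subset A/E_0$ be the image of $b'^mA$, so that $H^2C_m$ is the quotient by $R$. By Lemma \ref{powers}, $r_j$ is the class of
\[
 w_0^{m-1-j}b'^{\,j+1}=b'^mb^{m-1-j},\qquad 0\le j\le m-1 .
\]
So $R$ contains every $r_j$, including $r_0$. It also contains $w_0^mx_i=b'^mb^{m+i}$ for every $i$.

Conversely, $R$ is spanned by the classes of $b'^mb^i$ for $0\le i\le p$. Such a class is $r_{m-1-i}$ if $i<m$, and is the class of $w_0^mb^{i-m}$ if $i\ge m$. Thus $R$ is spanned by the $p^mx_i$, by $r_0$, and by the $r_j$ in the stated range. Finally,
\[
 r_0=-w_0^{m-1}(w_2x_1+\dots+w_px_{p-1}+x_p).
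\]
Since $p$ divides $w_2,\dots,w_p$, we may replace $r_0$ and $p^mx_p$ by $p^{m-1}x_p$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Adapted parameters exist by Proposition \ref{modular}. Proposition \ref{low} and \eqref{ss} give
\[
 E^\wedge_0(\Phi_2S^{2m+1})\cong H^1C_m=0,\qquad M_m\cong H^2C_m\cong A/(E_0+b'^mA).
\]
This proves (iii) and shows that $M_0=0$. Proposition \ref{top} gives the presentation in (ii) and the rest of (i); when $m=1$ there are no relations $r_j$, and $x_p=0$. In the sum for $d_{p,j+1}$, the only sequence with $n=0$ is $(1,\dots,1,p+1)$. It contributes $(-1)^{j+1}w_1^j$, which gives the stated term of $r_j$. \qed

\end{document}
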